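\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\title{Stable rationality of alternating matrix invariants\\ in degree thirteen}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ses}[3]{0 \to #1 \to #2 \to #3 \to 0}
\newcommand{\dual}{^{\vee}}
\newcommand{\isom}{\cong}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Sym}[1]{{\mathfrak S}_{#1}}
\newcommand{\Alt}[1]{{\mathfrak A}_{#1}}
\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be a field and let $K_n$ be the field of rational functions of a pair $(X,Y)$ of $n\times n$ matrices which are invariant under simultaneous conjugation by the algebraic group $PGL_n$. It has transcendence degree $n^2+1$ over $k$ and it is the centre of the generic division algebra of degree $n$. The characteristic polynomial of $X$ has Galois group $\Sym{n}$ over $K_n$, so the alternating group $\Alt{n}$ determines a quadratic extension $K_n^+$. Outside characteristic 2, this is obtained by adjoining a square root of the discriminant of $X$.

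The rationality problem for $K_n$ goes back to Procesi. The field is rational for $n\leq5$ (\cite{Pro}, \cite{For79}, \cite{For80}, \cite{Bel}), and Bessenrodt and Le Bruyn \cite{BL} proved in 1991 that $K_5$ and $K_7$ are stably rational. They also showed that their method fails for every larger prime, where one has only Saltman's theorem \cite{Sal} that the field is retract rational. Our main result is that one more prime can be reached, at the cost of a quadratic extension.

\begin{theorem}\label{thm:1}
The field $K_{13}^+$ is stably rational over $k$.
\end{theorem}

We do not decide whether $K_{13}$ itself is stably rational. For comparison, the obvious stably rational extension of $K_{13}$ is the one generated by an eigenvalue of $X$. That has degree 13 and splits the generic division algebra, whereas over $K_{13}^+$ the algebra remains a division algebra. Combining Theorem~\ref{thm:1} with the reduction to prime powers due to Katsylo \cite{Kat} and Schofield \cite{Sch} gives the following.

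\begin{theorem}\label{thm:2}
Let $k=\CC$ and let $n$ divide $5460=4\cdot3\cdot5\cdot7\cdot13$. Then some purely transcendental extension of $K_n$ has index at most 2 in a rational function field over $\CC$.
\end{theorem}

The same calculations apply to the subfield $K_n^\tau\subset K_n$ fixed by the transposition $\tau\colon(X,Y)\mapsto(X^t,Y^t)$, that is, to the invariants of $PGL_n$ extended by its outer automorphism.

\begin{theorem}\label{thm:3}
The fields $K_5^\tau$ and $K_7^\tau$ are stably rational over $k$.
\end{theorem}

A little terminology will be useful. Two fields are \emph{stably isomorphic} if they become isomorphic over $k$ when finitely many indeterminates are adjoined to each. For a lattice $L$ over a finite group $\Gamma$, we write $k(L)$ for the field of fractions of the group algebra of $L$. We say that $L$ and $L'$ are \emph{similar}, written $L\approx L'$, if $L\oplus P\isom L'\oplus P'$ for some permutation lattices $P$ and $P'$.

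Theorem~\ref{thm:1} is the conjunction of two more precise statements about the root lattice $A$ of type $A_{n-1}$ and its tensor square $M=A\otimes A$. The first is that $M\oplus M\dual\approx0$ as a lattice for $\Alt{13}$, although this is false for $\Sym{13}$. The second is that $k(A\dual)^{\Alt{n}}$ is rational for every odd $n$. It refines the recent solution of Noether's problem for the alternating groups by Scavia, Tschinkel and Zhang \cite{STZ}, on which its proof depends.

In section~\ref{sec:lattices}, we express our fields in terms of lattices and explain how the relation $M\oplus M\dual\approx0$ lets us exchange $M$ for $A\dual$. In section~\ref{sec:affine}, we study $M$ one prime at a time by restricting it to the affine group of the line over $\FF_p$; this is where the number 13 appears. Section~\ref{sec:CM} shows that the product of the variables may be taken as one of the coordinates of \cite{STZ}, and deduces the rationality of $k(A\dual)^{\Alt{n}}$. In the last section, we turn the local identities into global ones and prove the three theorems.

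\section{The passage to lattices}\label{sec:lattices}

This section translates the problem into one about integral representations. The basic tool is the following standard consequence of Hilbert's Theorem 90 (see \cite{Lor} Chapter 9).

\begin{lemma}\label{lem:noname}
Let $\ses{L}{E}{P}$ be an exact sequence of $\Gamma$-lattices, where $L$ is faithful and $P$ is a permutation lattice. Then $k(E)^\Gamma$ is purely transcendental over $k(L)^\Gamma$.
\end{lemma}

Let $U=\ZZ^n$ be the natural permutation lattice for $\Sym{n}$, with basis $u_i$. Let $A$ be the kernel of the augmentation $U\to\ZZ$ and put $M=A\otimes A$. Tensoring the augmentation with $A$ gives
\begin{equation}\label{eq:M}
\ses{M}{U\otimes A}{A}.
\end{equation}
The middle term is a permutation lattice, with basis $[i,j]=u_i\otimes(u_i-u_j)$ for $i\neq j$, and $[i,j]$ maps to $u_i-u_j$. If we let $\tau$ exchange $[i,j]$ and $[j,i]$, then (\ref{eq:M}) becomes a sequence of lattices for $\Sym{n}\times\langle\tau\rangle$, which we write as
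\begin{equation}\label{eq:Mtau}
\ses{M_\tau}{P_\tau}{A\otimes\epsilon}.
\end{equation}
Here $\epsilon$ is the sign lattice of $\langle\tau\rangle$, and $P_\tau$ is still a permutation lattice. On $U$, $A$ and $M$ themselves, $\tau$ will always act trivially. Suppose that $n\geq5$. The minimal normal subgroups of $\Sym{n}\times\langle\tau\rangle$ are then $\Alt{n}$ and $\langle\tau\rangle$, and both move the triangle $[1,2]+[2,3]+[3,1]$. Hence $M_\tau$ is faithful, and $M$ is faithful for $\Sym{n}$.

We recall the description of $K_n$ due to Procesi and Formanek (\cite{Pro}, \cite{For79} Theorem 3). Restricting to pairs with $X=\diag(x_1,\dots,x_n)$ identifies $K_n$ with the field of invariants of $k(x_i,y_{ij})$ under the normaliser of the diagonal torus. The invariants of the torus are generated by the $x_i$, the $y_{ii}$ and those monomials in the remaining $y_{ij}$ whose exponents lie in $M$. Transposition preserves this set of pairs and exchanges $y_{ij}$ with $y_{ji}$. Thus
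\begin{gather*}
K_n=k(U\oplus U\oplus M)^{\Sym{n}},\qquad
K_n^+=k(U\oplus U\oplus M)^{\Alt{n}},\\
K_n^\tau=k(U\oplus U\oplus M_\tau)^{\Sym{n}\times\langle\tau\rangle},
\end{gather*}
and Lemma~\ref{lem:noname} gives the following.

\begin{lemma}\label{lem:PF}
For $n\geq5$, the field $K_n^+$ is purely transcendental over $k(M)^{\Alt{n}}$, and $K_n^\tau$ is purely transcendental over $k(M_\tau)^{\Sym{n}\times\langle\tau\rangle}$.
\end{lemma}

The idea of comparing $M$ with $A\dual$ is due to Bessenrodt and Le Bruyn \cite{BL}. We need it in this form.

\begin{proposition}\label{prop:exchange}
Let $\ses{L}{P}{R}$ be an exact sequence of $\Gamma$-lattices, where $L$ and $R$ are faithful and $P$ is a permutation lattice. If $L\oplus L\dual\approx0$, then $k(L)^\Gamma$ and $k(R\dual)^\Gamma$ are stably isomorphic.
\end{proposition}

\begin{proof}
Choose permutation lattices $Q$ and $Q'$ with $L\dual\oplus L\oplus Q\isom Q'$. Dualising the given sequence and adding $L\oplus Q$ to its last two terms, we obtain
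$$\ses{R\dual}{P\oplus L\oplus Q}{Q'}.$$
By Lemma~\ref{lem:noname}, the field $k(P\oplus L\oplus Q)^\Gamma$ is purely transcendental over both $k(R\dual)^\Gamma$ and $k(L)^\Gamma$.
\end{proof}

\section{Local identities and the affine group}\label{sec:affine}

Throughout this section $n=p\geq5$ is a prime. We regard $\Sym{p}$ as the group of permutations of $\FF_p$. The translations form a Sylow $p$-subgroup, also written $\FF_p$, whose normaliser is the affine group $N=\FF_p\rtimes\FF_p^\times$. The use of this subgroup to study $M$ is due to Beneish \cite{Ben}.

For a prime $q$, let $a_q(\Gamma)$ be the Grothendieck ring of $\ZZ_q\Gamma$-lattices under direct sum and tensor product, where $\ZZ_q$ is the ring of $q$-adic integers. We use the same letter for a $\Gamma$-lattice $L$ and for the class of its completion $L_q$. By the Krull--Schmidt theorem, $\ZZ_q\Gamma$-lattices with the same class are isomorphic. We call an element of $a_q(\Gamma)$ \emph{projective} if it is a difference of classes of projective lattices. These elements form an ideal which is stable under duality. A projective $\ZZ_q\Gamma$-lattice is determined by its character (\cite{CR} Section 32), so a projective element with character zero is zero.

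Consider the elements
$$\mu=M-(U-1)^2,\qquad \mu\dual=M\dual-(U-1)^2.$$
Both have character zero. If $q\neq p$, then $U_q\isom A_q\oplus\ZZ_q$ and so both vanish in $a_q(\Sym{p})$.

\begin{lemma}\label{lem:induce}
Let $I=\ZZ[\Sym{p}/N]$. Then $\mu(I-1)=0$ in $a_q(\Sym{p})$ for every prime $q$.
\end{lemma}

\begin{proof}
Only $q=p$ needs attention. The index of $N$ is prime to $p$, so $I_p\isom\ZZ_p\oplus I'$ for some lattice $I'$. The Sylow subgroup $\FF_p$ has exactly one fixed point on $\Sym{p}/N$, so $I'$ is free over this subgroup and is therefore projective. Hence $\mu(I-1)$ is projective, and its character is zero.
\end{proof}

Now let $C$ be a subgroup of $\FF_p^\times$ and put $H=\FF_p\rtimes C$. Let $\omega\colon C\to\ZZ_p^\times$ be the Teichm\"uller character, which we also regard as a $\ZZ_pH$-lattice of rank one. An element of $H$ which is not a translation fixes exactly one point of $\FF_p$. Consequently the character of $A$ vanishes on $H\setminus\FF_p$.

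\begin{lemma}\label{lem:omega}
The elements $M-\omega$ and $M\dual-\omega^{-1}$ of $a_p(H)$ are projective.
\end{lemma}

\begin{proof}
The lattice $U_p$ is induced from $C$, whose order is prime to $p$, so it is projective. Identify it with the group ring over $\ZZ_p$ of the group of translations. This is a local ring, $A_p$ is its augmentation ideal, and $A_p/A_p^2$ is isomorphic to $\FF_p$ with its natural action of $C$. Lift a generator of this quotient to an element of $A_p$ on which $C$ acts by $\omega$. The lift defines a map of $\ZZ_pH$-lattices
$$U_p\otimes\omega=\Ind_C^H\omega\longrightarrow A_p,$$
which is surjective by Nakayama's lemma. Its kernel has rank one and has the same character as $\omega+A(\omega-1)$. The second term has character zero, so the kernel is $\omega$. Comparing with (\ref{eq:M}) by Schanuel's lemma, we find
\begin{equation}\label{eq:schanuel}
M_p\oplus(U_p\otimes\omega)\isom\omega\oplus(U\otimes A)_p.
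\end{equation}
This proves the first assertion, and the second is its dual.
\end{proof}

Suppose that $C$ has order 4 or 6, and write $C_d$ for its quotient of order $d$. The character $\omega+\omega^{-1}$ is then the sum of all the faithful characters of $C$. Hence $\omega+\omega^{-1}-2$ is the character of the virtual permutation lattice
$$\beta=\begin{cases}
\ZZ[C_4]-\ZZ[C_2]-2&\text{if }|C|=4,\\
\ZZ[C_6]-\ZZ[C_3]-\ZZ[C_2]-1&\text{if }|C|=6.
\end{cases}$$

\begin{proposition}\label{prop:local}
If $C$ has order 4 or 6, then
$$M+M\dual=2(U-1)^2-\beta(U-1)$$
in $a_q(H)$ for every prime $q$.
\end{proposition}

\begin{proof}
We must show that $\delta=\mu+\mu\dual+\beta(U-1)$ is zero. The character of $\beta$ vanishes on $\FF_p$ and that of $U-1$ vanishes elsewhere, so $\delta$ has character zero. It is therefore enough to show that $\delta$ is projective.

If $q\neq p$, then $\delta=\beta A$. The group $C$ permutes the basis $\{u_i-u_0:i\neq0\}$ of $A$ freely, and its index $p$ in $H$ is a unit in $\ZZ_q$. Thus $A_q$ is projective and so is $\delta$.

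If $q=p$, then $\beta=\omega+\omega^{-1}-2$ in $a_p(H)$, because $\ZZ_pC$-lattices are determined by their characters. Work modulo the ideal of projective elements. We have $U\equiv0$, and Lemma~\ref{lem:omega} gives $\mu\equiv\omega-1$ and $\mu\dual\equiv\omega^{-1}-1$. Hence $\delta\equiv0$.
\end{proof}

A generator of $\FF_p^\times$ acts on $\FF_p$ as a cycle of even length, so $N\cap\Alt{p}$ is the group $H$ for which $C$ consists of the squares. When $p=13$ there are six of these, and Proposition~\ref{prop:local} applies. The next result shows that there is no further prime of this kind.

\begin{proposition}\label{prop:sharp}
If $M\oplus M\dual\approx0$ for $\Sym{p}$, then $p$ is 5 or 7. If $M\oplus M\dual\approx0$ for $\Alt{p}$, then $p$ is 5, 7 or 13.
\end{proposition}

\begin{proof}
Restrict to $H$, where $C$ has order $p-1$ or $(p-1)/2$ respectively. The Tate cohomology functor $\widehat H^0(\FF_p,-)$ takes $H$-lattices to $\FF_pC$-modules. It kills projective lattices and takes a permutation lattice to the permutation module on the basis elements fixed by $\FF_p$. By (\ref{eq:schanuel}) and its dual, its value on $M\oplus M\dual$ has Brauer character $\omega+\omega^{-1}$. Under our hypothesis this character takes values in $\ZZ$. Since $\omega$ is faithful, $|C|$ must be 1, 2, 3, 4 or 6.
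\end{proof}

The first assertion is the obstruction found in \cite{BL}.

\section{The Calogero--Moser matrix}\label{sec:CM}

The field $k(A\dual)$ is generated by elements $y_1,\dots,y_n$ subject to the single relation $y_1\cdots y_n=1$. Its $\Sym{n}$-invariants are rational because the product of the variables is one of the elementary symmetric functions. Our aim in this section is to prove the corresponding fact for $\Alt{n}$, when $n=2m+1\geq3$ is any odd integer.

We first state what we use from \cite{STZ}. Let $E=k(x_1,\dots,x_n)$, let $D=\diag(x_1,\dots,x_n)$ and let $e$ be the column vector with all entries 1. Let $T$ be the matrix with zero diagonal and
$$T_{ij}=\frac{x_j}{x_i-x_j}\qquad(i\neq j).$$
This is the Lax matrix of the Calogero--Moser system at zero momentum, multiplied on the right by $D$. Inspection of the entries shows that
\begin{equation}\label{eq:CM}
DT-(T-1)D=ee^tD.
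\end{equation}
Put $b_j=e^tDT^{2j}e$ for every $j\geq0$. The $b_j$ are homogeneous of degree one in the $x_i$.

\begin{theorem}[\cite{STZ} Section 2]\label{thm:STZ}
Over any field $k$, the following hold.
\begin{enumerate}
\item[(i)] The characteristic polynomial of $T$ has the form
$$g(z)=z(z^{2m}+c_1z^{2m-2}+\dots+c_m),$$
where $c_1,\dots,c_m$ are algebraically independent over $k$, and $g(z)$ is coprime to $g(z-1)$.
\item[(ii)] $e^tDT^{2j+1}e=0$ for all $j\geq0$.
\item[(iii)] There is an element $w\in E$, homogeneous of degree zero, such that $w^2+w=c_1+4c_2+\dots+4^{m-1}c_m$ and
$$E^{\Alt{n}}=k(w,c_2,\dots,c_m,b_0,b_1,\dots,b_m).$$
\end{enumerate}
\end{theorem}

Let $F=k(w,c_2,\dots,c_m,b_1,\dots,b_m)$ be the field obtained by omitting $b_0$. Notice that it contains $c_1$.

\begin{proposition}\label{prop:norm}
The product $\nu=x_1\cdots x_n$ is a polynomial of degree exactly one in $b_0$ with coefficients in $F$. In particular, $E^{\Alt{n}}=F(\nu)$.
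\end{proposition}

\begin{proof}
Put $S=T-1$ and write $g(z)=\sum g_rz^r$, with $g_r=0$ for $r>n$. By (\ref{eq:CM}) and a telescoping sum,
$$DT^r-S^rD=\sum_{i+j=r-1}(S^ie)(e^tDT^j).$$
Since $g(T)=0$, it follows that
\begin{equation}\label{eq:factor}
-g(S)D=\sum_{i,j=0}^{n-1}g_{i+j+1}(S^ie)(e^tDT^j).
\end{equation}
The right hand side is the product of three square matrices: the one with columns $S^ie$, the matrix $(g_{i+j+1})$, and the one with rows $e^tDT^j$. The first has the same determinant as the matrix with columns $T^ie$, because the two are related by unitriangular column operations. The second has determinant $\pm1$, because $g$ is monic. Multiplying the rows $e^tDT^j$ by the columns $T^ie$, we therefore obtain from (\ref{eq:factor})
$$\nu\det g(S)=\pm\det\bigl(e^tDT^{i+j}e\bigr)_{0\leq i,j\leq 2m}.$$
Up to sign, $\det g(S)$ is the resultant of $g(z)$ and $g(z-1)$, so it is a non-zero element of $F$ by Theorem~\ref{thm:STZ}(i). By part (ii), the matrix on the right splits into one block on the even indices and one on the odd indices. Thus
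\begin{equation}\label{eq:hankel}
\nu\det g(S)=\pm\,\Delta\cdot\det(b_{i+j})_{0\leq i,j\leq m},
\qquad \Delta=\det(b_{i+j+1})_{0\leq i,j<m},
\end{equation}
and in particular $\Delta\neq0$.

Multiplying $g(T)=0$ by $T^{2j-1}$ gives the recurrence
\begin{equation}\label{eq:rec}
b_{j+m}+c_1b_{j+m-1}+\dots+c_mb_j=0\qquad(j\geq1).
\end{equation}
This never involves $b_0$, which is the reason for taking $n$ odd. Hence $b_j\in F$ for all $j\geq1$. So $\Delta\in F$, and $b_0$ occurs in (\ref{eq:hankel}) only as the top left entry of $(b_{i+j})$. Its cofactor is $\det(b_{i+j+2})_{0\leq i,j<m}$. Applying (\ref{eq:rec}) to the last column shows that this equals $\pm c_m\Delta$, which is not zero.
\end{proof}

\begin{theorem}\label{thm:weight}
For every odd $n\geq3$, the field $k(A\dual)^{\Alt{n}}$ is rational over $k$.
\end{theorem}

\begin{proof}
Adjoin to $E$ an element $s$ with $s^n=\nu$, and let $\Alt{n}$ fix $s$. By Proposition~\ref{prop:norm}, we have $E(s)^{\Alt{n}}=F(s)$. On the other hand, the elements $y_i=x_i/s$ generate a copy of $k(A\dual)$, and $E(s)=k(A\dual)(s)$ with $s$ transcendental over $k(A\dual)$. By homogeneity, the field
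$$F_0=k(w,c_2,\dots,c_m,b_1/s,\dots,b_m/s)$$
lies in $k(A\dual)^{\Alt{n}}$, and
$$F_0(s)=F(s)=k(A\dual)^{\Alt{n}}(s).$$
Hence $k(A\dual)^{\Alt{n}}=F_0$. This field has transcendence degree $n-1=2m$ and is generated by $2m$ elements.
\end{proof}

\section{Construction of the stable isomorphisms}\label{sec:final}

We are now ready to prove the statement about lattices which underlies all three theorems. Recall that two $\Gamma$-lattices are \emph{in the same genus} if their completions at every prime are isomorphic.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be $\Sym{5}$, $\Sym{7}$ or $\Alt{13}$. Then $M\oplus M\dual\approx0$ as a $\Gamma$-lattice.
\end{theorem}

\begin{proof}
Let $p$ be 5, 7 or 13 accordingly, and put $H=\Gamma\cap N=\FF_p\rtimes C$. The order of $C$ is 4, 6 and 6 in the three cases. We shall see in Lemma~\ref{lem:genus} below that, for the groups $\Sym{p}$ and $H$, lattices in the same genus are similar. No such statement is needed for $\Alt{13}$.

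Lemma~\ref{lem:induce} says that $M(I-1)$ is equal, at every prime, to the virtual permutation lattice $(U-1)^2(I-1)$. Moving the negative terms across, we find permutation lattices $P$ and $P'$ for $\Sym{p}$ such that $(M\otimes I)\oplus P$ and $M\oplus P'$ are in the same genus. Hence $M\approx M\otimes I$, and by duality $M\dual\approx M\dual\otimes I$. Since $N$ contains an odd permutation, the restriction of $I$ to $\Gamma$ is $\ZZ[\Gamma/H]$. So, as $\Gamma$-lattices,
\begin{equation}\label{eq:ind}
M\oplus M\dual\approx\Ind_H^\Gamma(M\oplus M\dual).
\end{equation}
In the same way, Proposition~\ref{prop:local} and Lemma~\ref{lem:genus} show that $M\oplus M\dual\approx0$ as an $H$-lattice. Induction preserves permutation lattices, so the right hand side of (\ref{eq:ind}) is similar to 0.
\end{proof}

To deduce Theorem~\ref{thm:1}, apply Proposition~\ref{prop:exchange} to the sequence (\ref{eq:M}) with $\Gamma=\Alt{13}$. Together with Lemma~\ref{lem:PF}, it shows that $K_{13}^+$ is stably isomorphic to $k(A\dual)^{\Alt{13}}$, which is rational by Theorem~\ref{thm:weight}.

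For Theorem~\ref{thm:2}, we use the result of \cite{Kat} and \cite{Sch} that, when $a$ and $b$ are coprime, $K_{ab}$ is stably isomorphic to the field of fractions of $K_a\otimes_\CC K_b$. By the results recalled in the introduction, $K_a$ is therefore stably rational when $a$ divides 420, and then $K_{13a}$ is stably isomorphic to $K_{13}$. The assertion now follows from Theorem~\ref{thm:1}.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Let $p$ be 5 or 7, let $\Gamma=\Sym{p}\times\langle\tau\rangle$ and let $W=\ZZ[\langle\tau\rangle]$. The surjections $U\otimes A\to A$ and $W\to\epsilon$ define a lattice $L$ by
\begin{equation}\label{eq:L}
\ses{L}{U\otimes A\otimes W}{A\otimes\epsilon}.
\end{equation}
At an odd prime, $W$ is the sum of the trivial lattice and $\epsilon$, so $L$ becomes $(U\otimes A)\oplus(M\otimes\epsilon)$. In particular $L$ is faithful. At the prime 2, the sequence (\ref{eq:M}) splits, so $L$ becomes $A\oplus(M\otimes W)$. In both cases
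$$(L\oplus M)_q\isom\bigl((U\otimes A)\oplus(M\otimes W)\bigr)_q.$$
By Lemma~\ref{lem:genus}, we have $L\oplus M\approx M\otimes W$. Adding this relation to its dual and using Theorem~\ref{thm:main}, we obtain $L\oplus L\dual\approx0$.

The fibre product of (\ref{eq:Mtau}) and (\ref{eq:L}) over $A\otimes\epsilon$ contains each of $M_\tau$ and $L$ with a permutation lattice as quotient. By Lemmas~\ref{lem:noname} and~\ref{lem:PF}, the field $K_p^\tau$ is thus stably isomorphic to $k(L)^\Gamma$, and hence to $k(A\dual\otimes\epsilon)^\Gamma$ by Proposition~\ref{prop:exchange}.

The $\Sym{p}$-invariants of $k(A\dual\otimes\epsilon)$ are freely generated by the elementary symmetric functions $\sigma_1,\dots,\sigma_{p-1}$ of the $y_i$. Since $\tau$ inverts each $y_i$, it exchanges $\sigma_j$ with $\sigma_{p-j}$. By Lemma~\ref{lem:noname}, its fixed field is purely transcendental over the rational field $k(\sigma_1+\sigma_{p-1},\sigma_1\sigma_{p-1})$.
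\end{proof}

It remains to supply the lemma about genera. Results of this kind are due to Endo and Miyata \cite{EM} and Oliver \cite{Oli}. For the groups that concern us, the usual id\`ele argument gives a short proof.

\begin{lemma}\label{lem:genus}
Let $G$ be $\Sym{p}$, $\Sym{p}\times\langle\tau\rangle$, or one of the three groups $H$ in the proof of Theorem~\ref{thm:main}. Then $G$-lattices in the same genus are similar.
\end{lemma}

\begin{proof}
We claim that the simple $\QQ G$-modules $V_1,\dots,V_r$ can be ordered so that, for each $i$,
\begin{enumerate}
\item[(i)] $\End_G(V_i)$ is a number field $F_i$ of class number one,
\item[(ii)] there is a permutation lattice $P_i$ such that $P_i\otimes\QQ$ is the sum of one copy of $V_i$ and copies of the $V_j$ with $j<i$,
\item[(iii)] $\End_G(P_i)$ maps onto the ring of integers $O_i$ of $F_i$.
\end{enumerate}
For $\Sym{p}$, every $F_i$ is $\QQ$ and we take the Young permutation lattices, in an order compatible with dominance. For $\Sym{p}\times\langle\tau\rangle$, we follow these by their tensor products with $W$.

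For $H=\FF_p\rtimes C$, the simple modules are the cyclotomic fields $\QQ(\zeta_d)$, with $d$ dividing $|C|$, together with $A\otimes\QQ\isom\QQ(\zeta_p)$, whose endomorphism field is $\QQ(\zeta_p)^C$. We take the lattices $\ZZ[C_d]$ in increasing order of $d$, followed by $U$. Condition (iii) is clear for $\ZZ[C_d]$. It holds for $U$ because the image of $\End_H(U)$ contains the sums of the $C$-orbits of primitive $p$th roots of unity, and these span $\ZZ[\zeta_p]^C$. The fields which occur are among $\QQ$, $\QQ(\sqrt{-1})$, $\QQ(\sqrt{-3})$ and $\QQ(\sqrt{13})$, all of class number one. This proves the claim.

Now let $L$ and $L'$ be in the same genus. Put $P=\bigoplus P_i$, $\Lambda=L\oplus P$ and $\Lambda'=L'\oplus P$. We shall show that $\Lambda\isom\Lambda'$. The two lattices have the same character, so we may regard them as full lattices in one $\QQ G$-module, whose automorphism group is $\prod GL_{n_i}(F_i)$. There is an element $\gamma=(\gamma_q)$ of the corresponding finite ad\`ele group such that $\Lambda'_q=\gamma_q\Lambda_q$ for all $q$. We are free to multiply $\gamma$ on the left by a rational element, which replaces $\Lambda'$ by an isomorphic lattice, and on the right by an element of the open subgroup $\prod_q\Aut_G(\Lambda_q)$.

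By (i), a multiplication of the first kind makes the $i$th determinant of $\gamma_q$ a unit of $O_i\otimes\ZZ_q$, for all $i$ and $q$. A surjection of finite $\ZZ_q$-algebras is surjective on units. So, by (ii) and (iii), any unit of $O_i\otimes\ZZ_q$ is the $i$th determinant of an automorphism of the summand $(P_i)_q$. This automorphism has $j$th determinant 1 for $j>i$, and its other determinants are units. Working down from $i=r$ to $i=1$, we may therefore make all the determinants of $\gamma$ equal to 1 by multiplications of the second kind. Finally, by strong approximation for $\prod SL_{n_i}$, the element $\gamma$ is the product of a rational element $h$ and an element of $\prod_q\Aut_G(\Lambda_q)$. Thus $\Lambda'=h\Lambda$.
\end{proof}

\end{document}
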